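\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Sym}{\mathbf{S}}
\newcommand{\Tran}{\mathbf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Diameter of Transformation Semigroups and Preset Distinguishing Sequences:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Diameter of Transformation Semigroups: An Elementary Proof}
\institute{}
\maketitle

\begin{abstract}
Panteleev showed that the largest diameter of a semigroup of transformations of $n$ points is $\ell(\Tran_n)=2^n\exp\{\sqrt{\frac n2\ln n}\,(1+o(1))\}$, and applied this to preset distinguishing sequences. His proof quotes a bound on the diameter of permutation groups that rests on the classification of finite simple groups. We give an elementary proof. The passage from semigroups to groups becomes one induction on the length of a word, and the bound for groups is proved directly by counting and commutators. Beyond textbook group theory, the formula for $\ell(\Tran_n)$ needs only Landau's theorem on the largest order of a permutation.
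\end{abstract}

\section{Introduction}

To test a finite state machine one often has to find out in which state it was started, by feeding it a word fixed in advance and watching the output. The length of such experiments is governed by an algebraic question: how many factors may be needed to write a transformation of a finite set as a product of given ones? Both problems were solved asymptotically by Panteleev~\cite{Pan}. We recall the definitions and his results, and then say how our proof differs.

A \emph{Mealy automaton} $\mathfrak A=(A,Q,B,\delta,\lambda)$ has finite sets $A$, $Q$, $B$ of inputs, states and outputs, a transition function $\delta\colon Q\times A\to Q$ and an output function $\lambda\colon Q\times A\to B$. A \emph{preset distinguishing sequence} (PDS) for $S\subseteq Q$ is an input word on which no two states of $S$ give the same output word. Let $\ell(n,k)$ be the largest length of a shortest PDS, over all $n$-state automata and all $k$-element sets of states that have one.

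The value $\ell(n,2)=n-1$ goes back to Moore~\cite{Moore}, and at the other extreme $\log_3\ell(n,n)\sim n/6$ by a theorem of Rystsov~\cite{Rys}. In between we have the bounds of Sokolovskii~\cite{Sok71}:
\begin{equation}\label{eq:sok}
\ell(n,k)\ge\binom{n-1}{k-1}\ \ \bigl(2\le k\le \tfrac n2\bigr),\qquad
\ell(n,k)\ge\binom{n-2}{\lfloor (n-2)/2\rfloor}\ \ \bigl(\tfrac n2<k<n\bigr).
\end{equation}
The link with semigroups is also due to Sokolovskii~\cite{Sok76}.

Let $\Tran_n$ be the monoid of all maps of $\Omega_n=\{1,\dots,n\}$ to itself, with identity $e$, and let $\Sym_n$ be the symmetric group. Maps act on the right. If $f$ is a product of elements of $\cB\subseteq\Tran_n$, its \emph{complexity} $\ell_\cB(f)$ is the least number of factors in such a product. Write $\ell(\Tran_n)$ for the maximum of $\ell_\cB(f)$ over all $\cB$ and $f$, and $\ell(\Sym_n)$ for the same maximum with $\cB\subseteq\Sym_n$. We allow the empty product, which changes these maxima by at most~$1$.

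\begin{theorem}[Panteleev]\label{th:tran}
As $n\to\infty$, $\ell(\Tran_n)=2^n\ee^{\sqrt{\frac n2\ln n}\,(1+o(1))}$.
\end{theorem}

Put $\varphi(a)=-a\log_2a-(1-a)\log_2(1-a)$ for $0<a<1/2$, and $\varphi(a)=1$ for $a\ge1/2$.

\begin{theorem}[Panteleev]\label{th:pds}
If $n\to\infty$ and $k/n\to a\in(0,1)$, then $\log_2\ell(n,k)\sim\varphi(a)n$.
\end{theorem}

Let $g(n)$ be the largest order of an element of $\Sym_n$. Landau~\cite{Lan} proved that $\ln g(n)\sim\sqrt{n\ln n}$, and a single generator shows that $\ell(\Sym_n)\ge g(n)-1$. The proof in~\cite{Pan} reduces both theorems to the estimate
\begin{equation}\label{eq:sym}
\ell(\Sym_n)=\ee^{\sqrt{n\ln n}\,(1+o(1))},
\end{equation}
which it takes from Babai~\cite{Bab06}. That paper builds on the bound of Babai and Seress~\cite{BS92} for the undirected diameter of an arbitrary permutation group, whose proof uses the classification of finite simple groups. The estimate cannot be bypassed: by Lemma~\ref{lm:low} below, with $n=2k$, Theorem~\ref{th:tran} implies it.

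We simplify both the reduction and the estimate. The reduction takes about a page. A Schreier-type identity replaces the saturation of walks in~\cite{Pan}, no separate decomposition by rank is needed, and the binomial theorem replaces the entropy and compactness argument. A reader who accepts \eqref{eq:sym}, as~\cite{Pan} does, may stop there. We then prove the following theorem from scratch. Together with Landau's theorem it gives \eqref{eq:sym}.

\begin{theorem}\label{th:group}
For all sufficiently large $n$, $\ell(\Sym_n)\le g(n)\exp(n^{1/3})$.
\end{theorem}

The proof uses no information about simple groups and no earlier diameter bound. The sources of the ideas that we borrow are listed in Section~\ref{sec:rem}.

\section{Proofs of the Main Results}

We begin with two lemmas that compare semigroups with groups. A word over $\cB$ acts as the product of its letters. Put
\[
L(n,k)=2\sum_{i=1}^k\binom ni\bigl(\ell(\Sym_i)+1\bigr).
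\]

\begin{lemma}\label{lm:up}
Let $\cB\subseteq\Tran_n$ and $D\subseteq\Omega_n$, where $1\le|D|\le k$. Every word over $\cB$ agrees on $D$ with a word of length less than $L(n,k)$.
\end{lemma}
\begin{proof}
Call two nonempty subsets of $\Omega_n$ equivalent if each is the image of the other under some word. Let $\cC$ be a class, consisting of $c$ sets of size $i$. A word that takes one member of $\cC$ to another is injective on the first and passes only through members of $\cC$. So a shortest such word has length less than $c$.

Fix $E\in\cC$. The words of length less than $2c$ that map $E$ onto itself generate a group $H$ of permutations of $E$. We claim that if $Ew\in\cC$, then $w=hu$ on $E$ for some $h\in H$ and some word $u$ with $|u|<c$. This is clear for the empty word. If $w$ ends with the letter $a$, then by induction $w=hua$ on $E$, with $h\in H$ and $|u|<c$. Choose words $u',v$ of length less than $c$ with $Eu'=Ew$ and $Ewv=E$. Then $uav$ and $u'v$ induce elements of $H$, and
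\[
ua=(uav)(u'v)^{-1}u'\quad\text{on }E,
\]
because the two sides agree after applying $v$, which is injective on $Ew$. This proves the claim. Every element of $H$ is a product of at most $\ell(\Sym_i)$ generators, so $w$ agrees on $E$ with a word of length less than $2c(\ell(\Sym_i)+1)$.

Now read an arbitrary word starting from $D$. The current set never returns to a class that it has left. Cut the word at the letters that change the class, and shorten each piece as above. Each class contributes at most $2c(\ell(\Sym_i)+1)$ letters, counting the one that leaves it, and the last class contributes fewer. Summing over the classes gives the bound.\qed
\end{proof}

The opposite inequality comes from the construction in~\cite{Pan}, with a set of permutations in place of a single one.

\begin{lemma}\label{lm:low}
If $1\le k<n$, then $\ell(\Tran_n)\ge\binom{n-1}{k}\ell(\Sym_k)$.
\end{lemma}
\begin{proof}
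List the $k$-subsets of $\Omega_{n-1}$ as $D_1,\dots,D_N$. Take a set $\cP$ of permutations of $D_1$ and a product $\sigma$ of them with $\ell_\cP(\sigma)=\ell(\Sym_k)$. Choose bijections $f_i\colon D_i\to D_{i+1}$ for $i<N$, and for $\pi\in\cP$ define $f_\pi\colon D_N\to D_1$ by $f_1\cdots f_{N-1}f_\pi=\pi$. Extend each of these maps to $\Omega_n$ by sending all other points to $n$.

A letter applied to the wrong set $D_i$ puts $n$ into the image, where it stays. Hence a word that maps $D_1$ onto itself consists of blocks $f_1\cdots f_{N-1}f_\pi$. Some word induces $\sigma$ on $D_1$, and every such word has at least $\ell(\Sym_k)$ blocks.\qed
\end{proof}

These lemmas and \eqref{eq:sym} give the first two theorems.

\begin{proof}[of Theorem~\ref{th:tran}]
For the lower bound use Lemma~\ref{lm:low} with $k=\lfloor n/2\rfloor$, where $\binom{n-1}{k}\ge2^{n-1}/n$.

For the upper bound fix $\eps>0$ and put $\tau=(1+\eps)\sqrt{\ln n/(2n)}$. By \eqref{eq:sym} and the inequality $\sqrt{2in}\le i+n/2$, there is $C=C(\eps)$ such that
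\[
\ell(\Sym_i)+1\le C\ee^{(1+\eps)\sqrt{i\ln n}}\le C\ee^{\tau(i+n/2)}\qquad(1\le i\le n).
\]
Lemma~\ref{lm:up} with $D=\Omega_n$ and the binomial theorem give
\[
\ell(\Tran_n)\le2C\ee^{\tau n/2}(1+\ee^\tau)^n=2^n\ee^{\tau n+O(\ln n)}.
\]
Here $\tau n=(1+\eps)\sqrt{\frac n2\ln n}$, and $\eps$ is arbitrary.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:pds}]
While a PDS for a $k$-element set $S$ is read, partition $S$ according to the output so far. Mark the letters at which the partition becomes finer. There are at most $k-1$ of them, and any two states of $S$ give different output symbols at one of them. Delete what follows the last marked letter, and shorten each unmarked stretch by Lemma~\ref{lm:up}, keeping its action on the current image of $S$. Every marked letter is read in the same states as before, so the new word is again a PDS. Thus, by \eqref{eq:sym},
\[
\ell(n,k)\le(k-1)L(n,k)\le2^{o(n)}\binom{n}{\min(k,\lfloor n/2\rfloor)}.
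\]
By Stirling's formula, this bound and the lower bounds \eqref{eq:sok} are $2^{\varphi(a)n+o(n)}$.\qed
\end{proof}

It remains to prove Theorem~\ref{th:group}; nothing proved so far is used for this. From now on $n$ is sufficiently large, implied constants are absolute, and
\[
\nu=\lceil\log_2n\rceil,\qquad t=\nu^4+2,\qquad R=2^{\nu^6}.
\]
We first show that $t$-transitive groups have diameter at most $R$. Any other action breaks into smaller ones once at most $t$ points are fixed, and commutators let us treat all orbits at once. Inverses of generators are allowed until the last step.

A set $X$ of permutations of $\Delta$ is \emph{symmetric} if $e\in X=X^{-1}$. It is \emph{$k$-transitive} if $|\Delta|\ge k$ and any $k$-tuple of distinct points is carried to any other by an element of $X$. By $X^r$ we denote the set of products of $r$ elements of $X$.

The first lemma says that a random set is likely to contain a member of an evenly spread family.

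\begin{lemma}\label{lm:cover}
Let $k\le s\le q\le N$ and $2s\le N$. Let $\cF$ consist of a proportion $p$ of the $s$-subsets of an $N$-set, where $\eps p\binom qs\ge N^{2(s-k)}$. Suppose that, whenever $|I|\le k$, a proportion at most $(1+\eps)p$ of the $s$-sets containing $I$ lie in $\cF$. Then a uniformly random $q$-set contains a member of $\cF$ with probability at least $1-2\eps$.
\end{lemma}
\begin{proof}
Let $W$ be the random $q$-set, and let $z$ be the proportion of its $s$-subsets that lie in $\cF$. Let $T,T'$ be independent uniform $s$-subsets of $W$. Then $\mathbb Ez=p$ and $\mathbb Ez^2=\Pr(T,T'\in\cF)$. The probability of a given pair $(T,T')$ is proportional to the number of $q$-sets containing $T\cup T'$. By Vandermonde's identity this number is
\[
\binom{N-2s+|T\cap T'|}{N-q}=\sum_{I\subseteq T\cap T'}\binom{N-2s}{N-q-|I|}.
\]
So we can choose a further random set $I\subseteq T\cap T'$ in such a way that the probability of a triple $(I,T,T')$ depends only on $|I|$.

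Given $I$ and $T$, the set $T'$ is then uniform among the $s$-sets containing $I$. Hence the case $|I|\le k$ contributes at most $(1+\eps)p^2$ to $\Pr(T,T'\in\cF)$. In the other case $|T\cap T'|>k$. Given $W$ and $T$, this has probability at most $N^{2(s-k)}/\binom qs\le\eps p$. Thus $\mathbb Ez^2\le(1+2\eps)p^2$, and $\Pr(z>0)\ge(\mathbb Ez)^2/\mathbb Ez^2\ge1-2\eps$ by the Cauchy--Schwarz inequality.\qed
\end{proof}

Next we show that the degree of transitivity grows quickly until an element of small support appears.

\begin{lemma}\label{lm:boost}
Let $X$ be a symmetric $(k+2)$-transitive set of permutations of $\Delta$, where $|\Delta|\le n$ and $k\ge\nu^4$. Put $j=\lfloor k/(28\nu^3)\rfloor$ and $r=7\nu j$. Suppose that every nonidentity element of $X^{3n}$ moves more than $k$ points. Then
\begin{enumerate}
\item[\textup{(a)}] any $k+r$ or fewer points are fixed by some nonidentity element of $X^{3n}$;
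\item[\textup{(b)}] $X^{n^6}$ is $(k+j+1)$-transitive.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that the points form a disjoint union $S\cup U$ with $|S|=k$ and $1\le|U|\le r$. Choose $a_1,\dots,a_n\in X$ that fix $S$ pointwise and generate a group transitive on $\Delta\setminus S$. We first reduce the number of generators. A product $a_1^{\eta_1}\cdots a_n^{\eta_n}$ with independent uniform $\eta_i\in\{0,1\}$ preserves a given nonempty proper subset of $\Delta\setminus S$ with probability at most $1/2$: consider the last $a_i$ that does not preserve it. So if a group has $c\ge2$ orbits on $\Delta\setminus S$, some such product fails to preserve at least half of them, and adjoining it leaves at most $3c/4$ orbits. In this way we obtain $h_1,\dots,h_{3\nu}\in X^n$ that fix $S$ pointwise and generate a group transitive on $\Delta\setminus S$.

Let $Z=U\cup Uh_1\cup\dots\cup Uh_{3\nu}$. All $k!$ permutations of $S$ are induced by elements of $X$, while $n^{|Z|}\le2^{4\nu^2r}\le2^k<k!$. So two distinct elements $a,b\in X$ preserve $S$ and agree on $Z$. Then $u=ab^{-1}\ne e$ preserves $S$ and fixes $Z$ pointwise. Consequently each commutator $uh_iu^{-1}h_i^{-1}\in X^{3n}$ fixes $S\cup U$ pointwise. If all of them were trivial, the set of fixed points of $u$ would be invariant under every $h_i$. It contains $U$, so it would contain $\Delta\setminus S$, and $u$ would move at most $k$ points. Hence one of the commutators is the required element.

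(b) Put $s=k+j$, $q=k+r$, $N=|\Delta|-2$ and $\eps=n^{-3}$. Part (a) and the hypothesis give $|\Delta|>2k+r$, so $N\ge\max(2s,q)$. Let $S$ be an $s$-set and let $x,y$ be distinct points outside it. It suffices to find an element of $X^{n^5}$ that fixes $S$ pointwise and takes $x$ to $y$. Indeed, any $s+1$ points can then be moved to prescribed places one at a time.

The set $Y$ of elements of $X$ that fix $x$ and $y$ is $k$-transitive on the other $N$ points. Consider the increasing families $\cF_i=\{Sa\mid a\in Y^i\}$. Since $(1+\eps)^{n^4}\ge2^n$, there is $i$ with $1\le i\le n^4$ and $|\cF_{i+1}|\le(1+\eps)|\cF_i|$. We check that Lemma~\ref{lm:cover} applies to $\cF_i$. If $|I|=|I'|\le k$, some element of $Y$ takes $I$ to $I'$. So $I$ lies in no more members of $\cF_i$ than $I'$ does of $\cF_{i+1}$, and averaging over $I'$ gives the bound $(1+\eps)p$. Every $k$-set lies in a member of $\cF_i$, so $p\ge n^{-j}$. Finally, $\binom qs\ge2^{r-j}\ge n^{3j+3}$, where the first inequality holds because $r\le k$.

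For each pair $(x',y')$ of distinct points choose $b\in X$ with $(x,y)b=(x',y')$. By Lemma~\ref{lm:cover}, the probability that a random $q$-set $W\subseteq\Delta$ avoids $x',y'$ but contains no member of $\cF_ib$ is at most $2\eps$. As $2\eps n^2<1$, there is one $W$ that serves all pairs: for any distinct $x',y'\notin W$, some $a\in X^{n^4+1}$ satisfies
\[
Sa\subseteq W,\qquad xa=x',\qquad ya=y'.
\]
By (a), some $v\in X^{3n}$ fixes $W$ pointwise and moves a point $x'$. Take $y'=x'v$ and the corresponding $a$. Then $ava^{-1}\in X^{n^5}$ fixes $S$ pointwise and takes $x$ to~$y$.\qed
\end{proof}

\begin{lemma}\label{lm:giant}
If a symmetric set $X$ generates a $t$-transitive group $G$ of degree at most $n$, then $G=X^R$.
\end{lemma}
\begin{proof}
There are at most $n^t$ tuples of length $t$, so $X^{n^t}$ is $t$-transitive. Starting from this set, apply Lemma~\ref{lm:boost}(b) as long as its hypothesis holds. Each round replaces $k$ by $k+j-1\ge k(1+1/(30\nu^3))$, so there are $O(\nu^4)$ rounds. At the end we have $d=n^{O(\nu^4)}$ and $k$ such that $Y=X^d$ is $(k+2)$-transitive and contains some $u\ne e$ moving at most $k$ points.

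Choose $a\in Y$ that moves exactly one of these points. Two permutations whose supports share exactly one point have a $3$-cycle as their commutator. Conjugating by $Y$, we find all $3$-cycles in $Y^6$. Every element of $G$ is a product of at most $n$ $3$-cycles and one element of $X$, and $6nd+1\le R$.\qed
\end{proof}

We turn to arbitrary groups. For $K\le H\le\Sym_n$, let $\rho(H,K)$ and $\gamma(H,K)$ be the least positive integers $\rho$ and $\gamma$ such that
\[
H=X^\rho K,\qquad K=\langle K\cap X^\gamma\rangle
\]
for every symmetric generating set $X$ of $H$. Thus $\rho$ is the cost of reaching all cosets of $K$, and $\gamma$ is the cost of generating $K$. Clearly $\rho(H,K)\le[H:K]$, and $\gamma(H,K)\le3\rho(H,K)$ by Schreier's lemma. For a chain $H=H_0\ge\dots\ge H_r$, substituting words into words gives
\begin{equation}\label{eq:chain}
\gamma(H,H_r)\le\prod_{i<r}\gamma(H_i,H_{i+1}),\qquad
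\rho(H,H_r)\le\sum_{i<r}\gamma(H,H_i)\,\rho(H_i,H_{i+1}).
\end{equation}
The factor $g(n)$ will enter $\rho$ but never $\gamma$, so it is paid only once. We also use that a strictly monotone chain of subgroups of $\Sym_n$ has at most $\log_2n!<n^2$ steps.

Let $H^\infty$ be the last term of the derived series $H=H^{(0)}\ge H^{(1)}\ge\cdots$. It is the largest perfect subgroup of $H$, so $(H^\infty\cap K)^\infty=(H\cap K)^\infty$ for any subgroups $H,K$.

\begin{lemma}\label{lm:comm}
Let $H\le\Sym_n$. Then
\begin{enumerate}
\item[\textup{(a)}] $\gamma(H,H^\infty)\le R$ and $\rho(H,H^\infty)\le Rg(n)$;
\item[\textup{(b)}] if $K=K_1\cap\dots\cap K_r$, where the $K_i$ are normal in $H$ and $r\le n^2$, then $\gamma(H,K^\infty)\le R^2\max_i\gamma(H,K_i^\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $M,N$ are normal in $H=\langle X\rangle$, then $[M,N]$ is the normal closure of the commutators of their generators. The conjugates of these commutators by $X^i$ generate subgroups that grow strictly with $i$ until they become normal, so $i=n^2$ is enough. Writing $\gamma^*(M)=\gamma(H,M)+n^2$, we obtain
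\begin{equation}\label{eq:comm}
\gamma^*([M,N])\le4\max\{\gamma^*(M),\gamma^*(N)\}.
\end{equation}

(a) We recall why the derived series has at most $2\nu^2$ steps. A soluble primitive group of degree $d$ is affine, so it has order at most $d^{1+\log_2d}$ and derived length at most $2(\log_2d)^2$. Passing to orbits and blocks extends the latter bound to all soluble groups of degree $d$. Finally, a minimal subgroup $U$ with $UH^\infty=H$ is soluble, because $U\cap H^\infty$ lies in its Frattini subgroup.

Now \eqref{eq:comm} gives $\gamma(H,H^{(i)})\le2^{O(\nu^2)}$ for all $i$. Any generating set of $H^{(i)}$ contains one with at most $n^2$ elements. These have orders at most $g(n)$ and commute modulo $H^{(i+1)}$, so $\rho(H^{(i)},H^{(i+1)})\le n^2g(n)$. Apply \eqref{eq:chain}.

(b) Repeat some $K_i$ so that their number is a power of $2$. Replace the groups $K_i^\infty$ in pairs by their commutators, and continue until one group $C$ is left. This takes at most $2\nu$ rounds, so $\gamma(H,C)\le R\max_i\gamma(H,K_i^\infty)$ by \eqref{eq:comm}. We have $C\le K$ by normality, and $K^\infty\le C$ because $K^\infty$ is perfect. Hence $C^\infty=K^\infty$, and we apply (a) to $C$.\qed
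\end{proof}

For real $m\ge1$, an \emph{$m$-kernel} of a group is the kernel of an action all of whose orbits have at most $m$ points. The next lemma is the only structural fact we need.

\begin{lemma}\label{lm:split}
Let $4\le m\le n$, and let $H\le\Sym_n$ act with kernel $K$ on a set $\Delta$ of at most $m$ points. There are subgroups $H\ge J\ge M\ge K$ such that $\rho(H,J)\le R$, $M$ is an $a$-kernel of $J$, and $K$ is a $b$-kernel of $M$, where $\{a,b\}=\{m/2,\sqrt m\}$.
\end{lemma}
\begin{proof}
Call a subgroup $J$ between $K$ and $H$ \emph{good} if it has such a subgroup $M$. Call an orbit \emph{large} if it has more than $m/2$ points. A subgroup $J$ is good in each of the following cases.
\begin{itemize}
\item $J$ has no large orbit. Take $M=J$.
\item $J$ has a nontrivial block system on its large orbit $O$. If there are at most $\sqrt m$ blocks, let $M$ be the kernel of the action on the blocks. Otherwise the blocks have at most $\sqrt m$ points, and we let $M$ be the kernel of the action on the blocks together with the points of $\Delta\setminus O$.
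\item $J$ has a large orbit $O$, and the kernel of its action on $\Delta\setminus O$ is $K$. Take $M=K$.
\end{itemize}
So if $J$ is not good, it is primitive on a large orbit $O$. Moreover, the pointwise stabilizer of $\Delta\setminus O$ in $J$ is normal and acts nontrivially on $O$, so it is transitive on $O$.

Put $J_0=H$. As long as $J_i$ is not good, let $O_i$ be its large orbit and let $J_{i+1}$ be the stabilizer in $J_i$ of a point $x_i\in O_i$. If we reach a good $J_i$ with $i\le t$, we are done, since its index is at most $n^t\le R$.

Otherwise we claim that $O_{i+1}=O_i\setminus\{x_i\}$ for $i<t$. The stabilizer in $J_i$ of a point $y\in O_i$ is conjugate to $J_{i+1}$, so it has a large orbit $O(y)\subseteq O_i\setminus\{y\}$ of size $|O_{i+1}|$. The map $y\mapsto O(y)$ commutes with the action of $J_i$ and is not constant, so it is injective by primitivity. Let $y\in O_i\setminus O_{i+1}$. The pointwise stabilizer of $\Delta\setminus O_{i+1}$ in $J_{i+1}$ fixes $y$ and is transitive on $O_{i+1}$. Hence $O(y)=O_{i+1}=O(x_i)$, and $y=x_i$ as claimed.

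Thus $H$ is $t$-transitive on $O_0$. Let $J$ be the kernel of this action. It has no large orbit, so it is good, and $\rho(H,J)\le R$ by Lemma~\ref{lm:giant}.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:group}]
For real $1\le m\le n$, let $\gamma_m$ and $\rho_m$ be the maxima of $\gamma(H,K^\infty)$ and $\rho(H,K^\infty)$ over all $H\le\Sym_n$ and all $m$-kernels $K$ of $H$. Both are nondecreasing in $m$. If $m<4$, then $H/K$ is soluble and $K^\infty=H^\infty$, so $\gamma_m\le R$ and $\rho_m\le Rg(n)$ by Lemma~\ref{lm:comm}(a).

Let $m\ge4$, and suppose first that $K$ is the kernel of an action on at most $m$ points. Take $J$ and $M$ from Lemma~\ref{lm:split}. Then $K\cap M^\infty$ is a $b$-kernel of $M^\infty$, and $(K\cap M^\infty)^\infty=K^\infty$. Applying \eqref{eq:chain} to $H\ge J\ge M^\infty\ge K^\infty$ and using $\sqrt m\le m/2$, we get
\begin{equation}\label{eq:one}
\gamma(H,K^\infty)\le3R\,\gamma_{m/2}\gamma_{\sqrt m},\qquad
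\rho(H,K^\infty)\le7R\,\gamma_n\rho_{m/2}.
\end{equation}

A general $m$-kernel is the intersection of the kernels $K_1,\dots,K_r$ on single orbits, and after dropping redundant ones we have $r\le n^2$. For $\gamma$ we use Lemma~\ref{lm:comm}(b). For $\rho$ we use the chain $H_0=H$, $H_i=(K_1\cap\dots\cap K_i)^\infty$. Here $\gamma(H,H_i)\le\gamma_n$. Also $H_{i+1}=(H_i\cap K_{i+1})^\infty$, so \eqref{eq:one}, applied to $H_i$, bounds $\rho(H_i,H_{i+1})$. Therefore
\[
\gamma_m\le R^4\,\gamma_{m/2}\gamma_{\sqrt m},\qquad
\rho_m\le R^2\gamma_n^2\,\rho_{m/2}.
\]
Since $4+(m/2)^{1/4}+m^{1/8}\le m^{1/4}$ for all $m$ above an absolute constant, the first recurrence gives $\log_R\gamma_m=O(m^{1/4})$. The second, used at most $\nu$ times, then gives
\[
\rho_n\le g(n)\exp\bigl(O(n^{1/4}\nu^7)\bigr).
\]

Let $\cB\subseteq\Sym_n$ generate $H$. The trivial subgroup is an $n$-kernel, so every element of $H$ is a product of at most $\rho_n$ elements of $\cB\cup\cB^{-1}$. It remains to remove the inverses. Let $F=(\cB\cup\{e\})^i$ and $\partial(h)=|Fh\setminus F|$. Then $\partial(hh')\le\partial(h)+\partial(h')$ and $\partial(h^{-1})=\partial(h)$. If $|F|\le|H|/2$, the average of $\partial$ over $H$ is at least $|F|/2$, so $\partial(b)\ge|F|/(2\rho_n)$ for some $b\in\cB$. Thus $|F|$ at least doubles every $2\rho_n$ steps until it exceeds $|H|/2$, and then $FF=H$. Hence $\ell(\Sym_n)\le4n^2\rho_n\le g(n)\exp(n^{1/3})$.\qed
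\end{proof}

\section{Remarks and Related Work}\label{sec:rem}

The plan of bounding each class of image sets by its size times the diameter of a group is Panteleev's~\cite{Pan}. Ryzhikov~\cite{Ryz} observed that this group is the generalised Sch\"utzenberger group of~\cite{LPRR}, and showed that a bounded alphabet suffices for the lower bound in Theorem~\ref{th:tran}. Our proof of Lemma~\ref{lm:up} is Schreier's argument in this setting. The deduction of Theorem~\ref{th:pds} follows~\cite{Sok76,Pan}.

The groups in Lemma~\ref{lm:giant} are alternating or symmetric, and better bounds are known for them. Babai and Seress~\cite{BS88} proved the bound $\ee^{\sqrt{n\ln n}(1+o(1))}$ by elementary means. Helfgott and Seress~\cite{HS} improved it to $\exp(O(\log^4n\log\log n))$ using the classification, and Dona~\cite{Dona} obtained a conditional bound without it. Recently Buci\'c, He and Ku\v{c}er\'ak proved a polynomial bound. We know their theorem only from its statement in~\cite[Theorem~A.17]{XR} and have not compared the methods, so we claim no priority for Lemmas~\ref{lm:cover}--\ref{lm:giant}.

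In Lemma~\ref{lm:boost}(a), the idea of letting a setwise stabilizer act by conjugation on a few elements of the pointwise stabilizer comes from~\cite{HS}. Random subproducts are a standard tool of computational group theory~\cite{Ser}. The second moment argument in part~(b) does the job that Babai's splitting lemma~\cite{Bab82} does in~\cite{HS}. It yields full transitivity rather than a large orbit, so the step can be iterated with no analysis of subgroups.

Inequality \eqref{eq:comm} and its use along the derived series follow Eberhard, Maini, Sabatini and Tracey~\cite[Section~3]{EMST}, who trace the idea to Milnor. Their paper bounds the diameter of any finite group in terms of its composition factors and abelian sections, using the classification. Iterated commutators are used to separate the factors of a direct product already in~\cite{BS92}. The end of the proof of Lemma~\ref{lm:split} is a case of Jordan's classical argument on multiple transitivity; see~\cite{DM}. That inverses can be removed cheaply is due to Babai~\cite{Bab06}, and we have used the standard expansion argument for this (cf.~\cite{BSz}). What lets us avoid simple groups altogether is the combination of Lemma~\ref{lm:split} with an induction on $K^\infty$ in place of $K$.

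\end{document}
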